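\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\kk}{\Bbbk}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\RR}{\mathcal{R}_1}
\newcommand{\VV}{\mathcal{V}_1}
\newcommand{\G}{\Gamma}
\newcommand{\E}{\mathsf{E}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{An elementary approach to the invariants of Bestvina--Brady groups}
\author{Claude}
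\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F36; Secondary 20F14, 20J06, 57M07}

\begin{abstract}
Papadima and Suciu computed the graded Lie algebras, the low-degree
cohomology and the first jumping loci of Bestvina--Brady groups. They
deduced that infinitely many finitely presented groups of this kind are
neither Artin groups nor arrangement groups. We prove this last theorem
directly, by asking only which pairs of degree one classes have cup
product zero. The proof uses no formality, Lie algebras, resonance
varieties or Bieri--Neumann--Strebel invariants. We also give short
proofs of the computations themselves.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Bestvina--Brady groups}
Let $\G=(\V,\E)$ be a finite simple graph, with flag complex $\Delta_\G$.
The right-angled Artin group $G_\G$ is generated by $\V$, subject to the
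relations that adjacent vertices commute. Sending all vertices to $1$
defines a homomorphism $\nu\colon G_\G\to\Z$. Its kernel is the
Bestvina--Brady group $N_\G$, and we write $\iota\colon N_\G\to G_\G$ for
the inclusion. This kernel is finitely generated precisely when $\G$ is
connected, and finitely presented precisely when $\Delta_\G$ is simply
connected \cite{MV,BB}.

In \cite{PS}, Papadima and Suciu prove four theorems computing invariants
of $N_\G$. Their paper culminates in a fifth, which separates these groups
from Artin groups and arrangement groups. Our main purpose is to give a
proof of the fifth theorem that needs none of the other four. We prove
those four as well, and keep the numbering of \cite{PS}. No result of
\cite{PS}, or of its companion \cite{PSa} on right-angled Artin groups, is
assumed.

\subsection{Lower central series and Chen groups}
For a group $\pi$, put $\gamma_1\pi=\pi$ and
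$\gamma_{k+1}\pi=(\gamma_k\pi,\pi)$. The quotients
$\gr_k(\pi)=\gamma_k\pi/\gamma_{k+1}\pi$ form a graded Lie algebra
$\gr(\pi)$, generated in degree one, whose derived subalgebra $\gr'(\pi)$
is its part of degree at least two. Let $\HH_\G$ be the Lie algebra over
$\Z$ with generators $\V$ and relations $[u,v]=0$ for $\{u,v\}\in\E$.
Writing $\G_\W$ for the subgraph induced on $\W\subset\V$, set
\[
P_\G(t)=\sum_{\G_\W\text{ complete}}t^{\abs{\W}},\qquad
Q_\G(t)=\sum_{\W\neq\emptyset}\tilde b_0(\G_\W)\,t^{\abs{\W}}.
\]
The first sum includes $\W=\emptyset$, and $\tilde b_0$ is the number of
components minus one.

\begin{theorem}\label{thm:lcs}
If $\G$ is connected, then $\gr'(N_\G)\cong\HH_\G'$ as graded Lie algebras.
Each $\gr_k(N_\G)$ is free abelian, and the ranks $\phi_k$ of these groups
satisfy
\[
\prod_{k\ge1}(1-t^k)^{\phi_k}=\frac{P_\G(-t)}{1-t}.
\]
\end{theorem}

\begin{theorem}\label{thm:chen}
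If $\G$ is connected, then $\gr'(N_\G/N_\G'')\cong\HH_\G'/\HH_\G''$ as
graded Lie algebras. Each $\gr_k(N_\G/N_\G'')$ is free abelian, and the
ranks $\theta_k$ of these groups satisfy $\theta_1=\abs{\V}-1$ and
\[
\sum_{k\ge2}\theta_kt^k=Q_\G\Big(\frac{t}{1-t}\Big).
\]
\end{theorem}

Both theorems reduce to statements about $G_\G$. In \cite{PS} the reduction
uses the Salvetti complex and the Falk--Randell lemma. Ours is a condensed
form of the arguments of Kochloukova and Mendon\c{c}a \cite[Lemma 6.1]{KoM}
and of Lei \cite{Lei}. The computation of $\gr(G_\G)$ is due to Duchamp and
Krob \cite{DK}, so our proof of Theorem~\ref{thm:lcs} involves no new idea.
The Chen groups of $G_\G$ were found in \cite{PSa} by way of $1$-formality
and several theorems on free resolutions. We read them off, over $\Z$, from
a multigrading on the Fox complex. For closely related computations, see
\cite{De,AFRSS}.

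\subsection{Cohomology ring and jumping loci}
We regard $\nu$ as a degree one cohomology class of $G_\G$. It restricts to
zero on $N_\G$.

\begin{theorem}\label{thm:coho}
If $\Delta_\G$ is simply connected, then the ring map
$H^*(G_\G,\Q)/(\nu)\to H^*(N_\G,\Q)$ induced by $\iota$ is bijective in
degrees at most two.
\end{theorem}

For this theorem we follow Leary and Saadeto\u{g}lu \cite{LS}.

The first characteristic and resonance varieties of a finitely generated
group $\pi$ are
\begin{align*}
\VV(\pi)&=\{\rho\in\Hom(\pi,\C^*) : H^1(\pi,\C_\rho)\ne0\},\\
\RR(\pi)&=\{a\in H^1(\pi,\C) : a\cup b=0\text{ for some }
b\in H^1(\pi,\C)\setminus\C a\}.
\end{align*}
For $\W\subset\V$, let $\TT_\W\subset\Hom(G_\G,\C^*)=(\C^*)^\V$ and
$H_\W\subset H^1(G_\G,\C)=\C^\V$ consist of the homomorphisms that are
trivial on $\V\setminus\W$.

\begin{theorem}\label{thm:loci}
Assume that $\Delta_\G$ is simply connected and that $\abs{\V}>1$.
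\begin{enumerate}
\item If $\G$ has a cut vertex, then $\VV(N_\G)$ is all of
$\Hom(N_\G,\C^*)$, and $\RR(N_\G)$ is all of $H^1(N_\G,\C)$.
\item If $\G$ has no cut vertex and is not complete, then the irreducible
components of either variety correspond bijectively to the maximal subsets
$\W$ with $\G_\W$ disconnected. They are $\iota^*(\TT_\W)$ and
$\iota^*(H_\W)$ respectively, and have dimension $\abs{\W}$.
\end{enumerate}
If $\G$ is complete, both varieties consist of the origin alone.
\end{theorem}

The passage from $G_\G$ to $N_\G$ is made in \cite{PS}, and for more general
extensions in \cite{Su}, by means of Alexander invariants and formality.
Here it comes down to the existence of an eigenvector.

\subsection{Comparison with other classes of groups}
An \emph{arrangement group} is the fundamental group of the complement of
finitely many hyperplanes in a complex affine space. An \emph{ear} on an
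edge $\{u,v\}$ of $\G$ is a vertex whose neighbors are exactly $u$ and $v$.

\begin{theorem}\label{thm:main}
Let $\G$ be a connected graph containing a cycle, every edge of which
carries an ear not on the cycle. Then $N_\G$ is isomorphic to no Artin group
and to no arrangement group. Among these groups $N_\G$ there are infinitely
many, pairwise non-isomorphic, that are finitely presented.
\end{theorem}

The hypothesis holds for all the extra-special triangulations of the disk
considered in \cite{PS}. The proof given there uses
Theorem~\ref{thm:loci}, the $1$-formality of $N_\G$ and of Artin groups
\cite{KaM}, the Malcev Lie algebras of Artin groups \cite{DPS}, and the
theorem of Libgober and Yuzvinsky on resonance components \cite{LY}. The
statement about arrangements also follows from the classification of
quasi-K\"ahler Bestvina--Brady groups \cite{DPSq}, which again rests on
resonance. Day and Wade \cite{DW} and Chang and Ruffoni \cite{CR} exclude
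right-angled Artin groups using Bieri--Neumann--Strebel invariants. The
paper \cite{CR} treats many graphs that we do not, and returns to resonance
varieties to exclude general Artin groups.

Our proof uses only the \emph{annihilators}
\[
a^\perp=\{b\in H^1(\pi,\C) : a\cup b=0\}
\]
of individual classes $a\in H^1(\pi,\C)$. An ear on $\{u,v\}$ gives a class
on $N_\G$ whose annihilator is the hyperplane $b(u)=b(v)$. The ears around a
cycle thus give classes that annihilate one another, and whose annihilators
are distinct hyperplanes with linearly dependent equations. In an
arrangement group, such hyperplanes would have to coincide. In an Artin
group, their equations would have to involve disjoint sets of variables.

These hyperplanes and their dependence already appear in
\cite[Lemma 9.3]{PS}. There they are recognized as components of
$\RR(N_\G)$, which requires knowing that variety. Recognizing them as
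annihilators takes a computation in a single triangle.

\subsection{Organization of the paper}
Section~\ref{sec:bb} contains two lemmas on $N_\G$.
Theorems~\ref{thm:lcs} and~\ref{thm:chen} are proved in
Section~\ref{sec:lcs}, Theorem~\ref{thm:coho} in Section~\ref{sec:coho}, and
Theorem~\ref{thm:loci} in Section~\ref{sec:loci}. Theorem~\ref{thm:main} is
proved in Section~\ref{sec:compare}, which can be read immediately after
Section~\ref{sec:bb}. The one theorem it quotes is Brieskorn's description
of the cohomology of an arrangement complement.

\section{Bestvina--Brady groups}\label{sec:bb}

From now on $\G$ is connected, and we abbreviate $G=G_\G$ and $N=N_\G$.

\begin{lemma}\label{lem:derived}
The commutator subgroups $N'$ and $G'$ are equal.
\end{lemma}

\begin{proof}
Work in $G/N'$. Suppose that the vertices $u$ and $w$ commute with the vertex
$v$. Then $uv^{-1}$, $wv^{-1}$ and $v$ commute pairwise, the first two
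because they lie in $N/N'$. Hence $u$ commutes with $w$. As $\G$ is
connected, all vertices commute in $G/N'$, that is, $G'\subset N'$. The
other inclusion is clear.
\end{proof}

Thus $H_1(N)$ is the kernel of $\nu\colon\Z^\V\to\Z$, and restriction gives
\begin{equation}\label{eq:h1}
H^1(N,\C)=\C^\V/\text{constants},\qquad
\Hom(N,\C^*)=(\C^*)^\V/\text{constants}.
\end{equation}

\begin{lemma}\label{lem:fp}
Let $\G_1$ be obtained from $\G$ by adding an ear $x$ on the edge $\{u,v\}$.
Then $N_{\G_1}$ is isomorphic to $L=\langle N,y\mid (y,vu^{-1})=1\rangle$.
\end{lemma}

\begin{proof}
With $y=xu^{-1}$, we have
$G_{\G_1}=\langle G,y\mid (y,u)=(y,vu^{-1})=1\rangle$. Since
$G=N\rtimes\langle u\rangle$ and $u$ commutes with $vu^{-1}$, this group is
$L\rtimes\langle u\rangle$, where $u$ acts on $N$ as before and fixes $y$.
The map $\nu$ kills $L$ and sends $u$ to $1$, so its kernel is $L$.
\end{proof}

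\begin{definition}[\cite{PS}]\label{def:special}
A triangulated disk is \emph{special} if it is built from one triangle by
repeatedly adding an ear on a boundary edge. Adding an ear on every boundary
edge of a special triangulation produces an \emph{extra-special} one.
\end{definition}

The Bestvina--Brady group of a single edge is $\Z$. By Lemma~\ref{lem:fp},
the $1$-skeleta of all these triangulations therefore have finitely
presented Bestvina--Brady groups; compare \cite[Lemma 2.7]{PS}.

\section{Lower central series}\label{sec:lcs}

\subsection{Reduction to the right-angled Artin group}

\begin{lemma}[cf.\ \cite{Lei}]\label{lem:gamma}
For $k\ge2$ we have $\gamma_kN=\gamma_kG$. Consequently $\gr'(N)=\gr'(G)$
and $\gr'(N/N'')=\gr'(G/G'')$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:derived}, conjugation by $G$ is trivial on $\gr_1(N)$,
hence on the Lie algebra $\gr(N)$ that it generates. This says that
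$(\gamma_kN,G)\subset\gamma_{k+1}N$. The first claim follows by induction
from $N'=G'$, and the others follow because $N''=G''$.
\end{proof}

In degree one, $H_1(N)$ is free abelian of rank $\abs{\V}-1$, one less than
the rank of $H_1(G)$. It remains to compute $\gr(G)$ and $\gr(G/G'')$. Write
$\HH=\HH_\G$. The defining relations of $\HH$ hold in $\gr(G)$, so there are
natural surjections $\HH\to\gr(G)$ and $\HH/\HH''\to\gr(G/G'')$.

\subsection{Proof of Theorem~\ref{thm:lcs}}
We recall the Magnus-type argument; compare \cite{DK}. Let $M$ be the monoid
with the same presentation as $G$. By the formula of Cartier and Foata
\cite{CF}, its generating series by word length is $1/P_\G(-t)$. For any
field $\kk$, the enveloping algebra of $\HH\otimes\kk$ is $\kk[M]$, so the
Poincar\'e--Birkhoff--Witt theorem gives
\[
\prod_{k\ge1}(1-t^k)^{\dim(\HH_k\otimes\kk)}=P_\G(-t).
\]
The exponents are thus independent of $\kk$. Hence each $\HH_k$ is free
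abelian, and $\HH$ embeds in $\Q[M]$. The substitution $v\mapsto1+v$ maps
$G$ to the units of the completion of $\Q[M]$, and induces a Lie algebra map
$\gr(G)\to\Q[M]$ sending $v$ to $v$. The composite $\HH\to\gr(G)\to\Q[M]$ is
the embedding just mentioned, so $\HH\cong\gr(G)$. Now apply
Lemma~\ref{lem:gamma}. The drop of rank in degree one accounts for the
denominator $1-t$. \qed

\subsection{Proof of Theorem~\ref{thm:chen}}
Put $x_v=v-1$, so that $\Lambda=\Z[G/G']$ is a localization of the
polynomial ring $S=\Z[x_v:v\in\V]$. Orient the edges, and let $\B$ be the
middle homology of the complex
\begin{equation}\label{eq:fox}
S^\E\longrightarrow S^\V\longrightarrow S,\qquad
e_{uv}\mapsto x_ue_v-x_ve_u,\qquad e_v\mapsto x_v.
\end{equation}
Tensoring \eqref{eq:fox} with $\Lambda$ gives the chain complex of the
maximal abelian cover of the presentation complex of $G$. By flatness,
$G'/G''=\Lambda\otimes_S\B$.

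Grade \eqref{eq:fox} by $\N^\V$, giving $e_v$ the degree of $x_v$ and
$e_{uv}$ that of $x_ux_v$. Its part of degree $\alpha\neq0$ is the augmented
chain complex of the graph $\G_\W$, where $\W$ is the support of $\alpha$.
Hence $\B_\alpha=\widetilde H_0(\G_\W,\Z)$. This group is free abelian and
is spanned by differences of vertices, that is, by monomial multiples of the
cycles $x_ue_v-x_ve_u$ with $u,v\in\W$. In particular, $\B$ is generated in
total degree two.

Let $I$ be the ideal generated by the $x_v$. Taking the commutator with $v$
acts on $G'/G''$ as $x_v$, so $\gamma_k(G/G'')=I^{k-2}(G'/G'')$ for $k\ge2$,
as observed by Massey \cite{Ma}. Therefore
\[
\gr_k(G/G'')=\Lambda\otimes_S(\B_{\ge k}/\B_{\ge k+1})=\B_k\qquad(k\ge2),
\]
where the last equality holds because each $1+x_v$ acts as the identity on
the quotient. This group is free abelian. The monomials with support $\W$
have generating series $(t/(1-t))^{\abs{\W}}$, which gives the formula for
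the $\theta_k$.

Finally, $\HH'/\HH''$ is an $\N^\V$-graded $S$-module, with $x_v$ acting as
$[v,\cdot\,]$, and it is generated by the brackets $[u,v]$. Its part of
degree $\alpha$ is spanned by the elements
$y_{uv}=(x^\alpha/x_ux_v)[u,v]$ for distinct $u,v\in\W$. Put $y_{uu}=0$.
Antisymmetry and the Jacobi identity give $y_{uv}+y_{vw}=y_{uw}$, and
$y_{uv}=0$ for edges. So $\tilde b_0(\G_\W)$ elements suffice to span this
part. Thus $(\HH'/\HH'')_k$ is generated by $\theta_k$ elements, and its
surjection onto $\gr_k(G/G'')\cong\Z^{\theta_k}$ is bijective.
Lemma~\ref{lem:gamma} completes the proof. \qed

\section{Cohomology ring}\label{sec:coho}

The coordinate subtori of $(S^1)^\V$ indexed by the cliques of $\G$ form a
$K(G,1)$; see \cite{MV}. Its cohomology ring $A$ over a field $\kk$ is the
exterior algebra on $\V$, modulo the products of non-adjacent vertices
\cite{KR}. Let $(C_*,\partial)$ be the augmented simplicial chain complex of
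$\Delta_\G$ over $\kk$. Then $H_r(G,\kk)=C_{r-1}$, and multiplication by
$\nu$ in $A$ is the transpose of $\partial$.

Theorem~\ref{thm:coho} is the case $\kk=\Q$, $r\le2$ of the following.

\begin{prop}[\cite{LS}]\label{prop:coho}
If $\widetilde H_{r-1}(\Delta_\G,\kk)=0$, then $\iota^*$ induces an
isomorphism $A^r/\nu A^{r-1}\to H^r(N,\kk)$.
\end{prop}

\begin{proof}
In the infinite cyclic cover defined by $\nu$, opposite faces of each cube
differ by the deck generator $\tau$. The chain complex of this cover is
therefore $\kk[\tau^{\pm1}]\otimes C_{*-1}$, with differential
$(\tau-1)\otimes\partial$. Let $Z\subset C_{r-1}$ be the space of cycles,
which by hypothesis is also the space of boundaries. Then
$H_r(N,\kk)=\big(\kk[\tau^{\pm1}]/(\tau-1)\big)\otimes Z=Z$, and $\iota_*$
is the inclusion $Z\subset C_{r-1}$. Dually, $\iota^*$ is onto, and its
kernel is the space of coboundaries, $\nu A^{r-1}$.
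\end{proof}

\section{Characteristic and resonance varieties}\label{sec:loci}

In this section $\Delta_\G$ is simply connected and $A=H^*(G,\C)$. The
complex $(A,\nu)$ is then exact at $A^1$ and at $A^2$. We call $\W$
disconnected if $\G_\W$ is.

\subsection{The loci of the right-angled Artin group}

\begin{lemma}[\cite{PSa,DPS}]\label{lem:lociG}
Away from the origin, $\RR(G)=\bigcup H_\W$ and $\VV(G)=\bigcup\TT_\W$,
where $\W$ ranges over the disconnected subsets of $\V$.
\end{lemma}

\begin{proof}
For $0\ne a\in\C^\V$, consider the equations in $b\in\C^\V$
\[
a(u)b(v)=a(v)b(u)\qquad(\{u,v\}\in\E).
\]
They say that $ab=0$ in $A$. When $a=\sigma-1$ for a character $\sigma$,
they also say that $b$ extends to a cocycle $G\to\C_\sigma$, and the
coboundaries are the multiples of $a$. So it suffices to show that a
solution $b\notin\C a$ exists if and only if $a$ is supported in a
disconnected set.

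Given such a $b$, let $\W$ be the union of the supports of $a$ and $b$. The
map $v\mapsto[a(v):b(v)]$ on $\W$ is constant along edges but is not
constant, so $\W$ is disconnected. Conversely, let $a$ be supported in
$\W_1\sqcup\W_2$, where the $\W_i$ are nonempty and are joined by no edge.
Choose $0\ne b_i\in H_{\W_i}$ such that $a\in\C b_1+\C b_2$. Both $b_i$ are
solutions, and they do not both lie in $\C a$.
\end{proof}

\subsection{Passing to the kernel}

\begin{lemma}\label{lem:eigen}
Away from the origin, $\VV(N)=\iota^*\VV(G)$ and $\RR(N)=\iota^*\RR(G)$.
\end{lemma}

\begin{proof}
Let $\rho\ne1$ be a character of $N$, and fix a vertex $v$. By
\eqref{eq:h1}, the extensions $\sigma$ of $\rho$ to $G$ are parametrized by
$\sigma(v)\in\C^*$. The map $n\mapsto v^{-1}nv$ induces an automorphism $T$
of $H^1(N,\C_\rho)$, which is finite-dimensional because $N$ is finitely
generated. Since $H^0(N,\C_\rho)=0$, the inflation--restriction sequence
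gives
\[
H^1(G,\C_\sigma)=H^1(N,\C_\sigma)^{G/N}=\ker\big(\sigma(v)T-1\big).
\]
Now $H^1(N,\C_\rho)\ne0$ if and only if $T$ has an eigenvector. This proves
the first equality.

For the second, let $a\in A^1\setminus\C\nu$. Put $U=\C a+\C\nu$ and
$Y=\{b\in A^1: ab\in\nu A^1\}$. By Proposition~\ref{prop:coho}, the class
$\iota^*a$ lies in $\RR(N)$ if and only if $Y\ne U$. If $a\in\RR(G)$, choose
$b\notin\C a$ with $ab=0$. As $a\nu\ne0$, we have $b\in Y\setminus U$.

Conversely, suppose that $Y\neq U$. For $b\in Y$ write $ab=\nu c$, which
determines $c$ modulo $\C\nu$. Since $\nu ac=-a^2b=0$, exactness at $A^2$
shows that $c\in Y$. Moreover $c\in U$ when $b\in U$. So $b\mapsto c$ is an
endomorphism of $Y/U$, and it has an eigenvector. That is,
$ab=\nu(\lambda b+\mu a)$ for some $b\notin U$ and $\lambda,\mu\in\C$. This
equation can be rewritten as
\[
(a-\lambda\nu)(b+\mu\nu)=0.
\]
Thus $a-\lambda\nu$ lies in $\RR(G)$, and it restricts to $\iota^*a$.
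\end{proof}

\subsection{Proof of Theorem~\ref{thm:loci}}
Both varieties contain the origin, as $H^1(N,\C)\ne0$. By the two lemmas,
\[
\VV(N)=\{1\}\cup\bigcup\iota^*(\TT_\W),\qquad
\RR(N)=\{0\}\cup\bigcup\iota^*(H_\W),
\]
where $\W$ ranges over the maximal disconnected sets. There are none exactly
when $\G$ is complete. We conclude as in \cite[\S8]{PS}. Each $\W$ is a
proper subset of $\V$, so $\iota^*$ is injective on $\TT_\W$ and on $H_\W$,
by \eqref{eq:h1}. If $\G$ has a cut vertex, some $\W$ has $\abs{\V}-1$
elements, and the corresponding images fill the whole torus and the whole
space.

Otherwise each $\W$ omits at least two vertices. The indicator function of a
vertex $v$ is then constant on $\V\setminus\W$ only if $v\in\W$. Hence
$\iota^*(H_{\W_1})\subset\iota^*(H_{\W_2})$ forces $\W_1\subset\W_2$. The
same holds for the tori, by passing to tangent spaces. So there are no
inclusions among the terms indexed by distinct maximal sets $\W$. \qed

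\section{Comparison with Artin groups and arrangement groups}
\label{sec:compare}

All cohomology in this section has complex coefficients. We write $a\perp b$
when $a,b\in H^1(\pi)=\Hom(\pi,\C)$ satisfy $a\cup b=0$.

\subsection{Vanishing cup products}
The class $a\cup b$ is represented by the cocycle $(g,h)\mapsto a(g)b(h)$.
So $a\perp b$ if and only if some function $c\colon\pi\to\C$ satisfies
$c(gh)=c(g)+c(h)+a(g)b(h)$. Equivalently, $(a,b,c)$ is a homomorphism from
$\pi$ to the Heisenberg group, which is $\C^3$ with the product
\[
(p,q,z)(p',q',z')=(p+p',\,q+q',\,z+z'+pq').
\]
(This familiar criterion is the first case of a theorem of Dwyer \cite{Dw}.)
The commutator of these two triples is $(0,0,pq'-p'q)$, which is central, and
has infinite order unless it is trivial. Therefore
\begin{equation}\label{eq:det}
a\perp b\ \text{ and }\ (gh)^k=(hg)^k\text{ for some }k\ge1
\quad\Longrightarrow\quad a(g)b(h)=a(h)b(g).
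\end{equation}

\subsection{Artin groups}
An Artin group is given by a finite graph whose edges have integer labels
$m\ge2$. The generators are the vertices, and an edge $\{s,t\}$ with label
$m$ imposes the relation $sts\cdots=tst\cdots$, with $m$ letters on each
side. If $m$ is odd, then $a(s)=a(t)$ for every class $a$. If $m$ is even,
the relation puts no condition on $a$.

\begin{lemma}\label{lem:artin}
In an Artin group, $a\perp b$ if and only if $a(s)b(t)=a(t)b(s)$ for every
edge $\{s,t\}$.
\end{lemma}

\begin{proof}
The equation is automatic for odd edges, and for even edges it follows from
$a\perp b$ by \eqref{eq:det}. Conversely, if the equations hold, send each
generator $s$ to $(a(s),b(s),0)$. The ends of any edge have commuting images,
and the ends of an odd edge have equal images. So this defines a
homomorphism to the Heisenberg group.
\end{proof}

\begin{prop}\label{prop:artin}
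Let $\pi$ be an Artin group. Suppose that $a_1,\dots,a_r\in H^1(\pi)$ satisfy
$a_i\perp a_j$ for all $i,j$, and that the $a_i^\perp$ are distinct
hyperplanes. Then the equations of these hyperplanes are linearly
independent.
\end{prop}

\begin{proof}
Contract the odd edges of the defining graph, as in \cite{DPS}, and discard
any loops. The values $b(t)$ at the resulting vertices are coordinates on
$H^1(\pi)$. By Lemma~\ref{lem:artin}, the space $a^\perp$ is cut out by the
linear forms
\[
\ell^{a}_{st}(b)=a(s)b(t)-a(t)b(s)\qquad(s,t\text{ adjacent}).
\]
If $a^\perp$ is a hyperplane, every nonzero form in this list is an equation
for it.

It suffices to show that, for $i\neq j$, no coordinate $b(t)$ occurs in the
equations of both $a_i^\perp$ and $a_j^\perp$. If one does, then $t$ has
neighbors $s$ and $s'$ with $a_i(s)\ne0$ and $a_j(s')\ne0$. If
$a_i(t)=a_j(t)=0$, both hyperplanes are given by $b(t)=0$. Otherwise, by
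symmetry, we may assume that $a_j(t)\ne0$. Then $\ell^{a_i}_{st}$ and
$\ell^{a_j}_{st}$ are both nonzero, and they are proportional because
$a_i(s)a_j(t)=a_i(t)a_j(s)$. In either case $a_i^\perp=a_j^\perp$, contrary
to assumption.
\end{proof}

\subsection{Arrangement groups}
Let $X\subset\C^n$ be the complement of the hyperplanes $f_1=0,\dots,f_d=0$.
Brieskorn's theorem \cite{Br} (see also \cite[\S5.4]{OT}) states that the
$\C$-algebra of differential forms generated by the $df_j/f_j$ maps
isomorphically onto $H^*(X)$. It is a standard way of turning vanishing cup
products into identities between forms; see for instance \cite{CDFV}.

\begin{prop}\label{prop:arr}
Let $\pi=\pi_1(X)$. If $a,a'\in H^1(\pi)$ are nonzero and $a\perp a'$, then
$a^\perp=(a')^\perp$.
\end{prop}

\begin{proof}
A $K(\pi,1)$ is obtained from $X$ by attaching cells of dimension at least
three, so $H^1(\pi)=H^1(X)$ and $H^2(\pi)$ injects into $H^2(X)$. Let
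$\omega_b$ be the linear combination of the $df_j/f_j$ that represents $b$.
By Brieskorn's theorem, $b\perp b'$ if and only if the rational form
$\omega_b\wedge\omega_{b'}$ is zero. In particular $\omega_{a'}=f\omega_a$
for a nonzero rational function $f$. Hence $\omega_a\wedge\omega_b=0$ if and
only if $\omega_{a'}\wedge\omega_b=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By \eqref{eq:h1}, a class in $H^1(N)$ is a function on $\V$ modulo constants.
Let $x$ be an ear on $\{u,v\}$, and let $\delta_x\in H^1(N)$ be the class of
its indicator function. We claim that
\begin{equation}\label{eq:ear}
\delta_x^\perp=\{b\in H^1(N): b(u)=b(v)\}.
\end{equation}
If $\delta_x\perp b$, then \eqref{eq:det}, applied to the commuting elements
$xu^{-1}$ and $vu^{-1}$ of $N$, gives $b(v)-b(u)=0$. Conversely, if
$b(u)=b(v)$, represent $b$ by a function vanishing at $u$ and $v$. By
Lemma~\ref{lem:artin}, its product with the indicator function of $x$ is zero
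in $H^2(G)$, and so also in $H^2(N)$. This proves \eqref{eq:ear}.

Now let $v_1,\dots,v_r,v_{r+1}=v_1$ be the given cycle, so that $r\ge3$. Let
$x_i$ be the ear on $\{v_i,v_{i+1}\}$, and put $a_i=\delta_{x_i}\neq0$. By
\eqref{eq:ear}, the annihilator $a_i^\perp$ is the hyperplane
\[
b(v_i)-b(v_{i+1})=0.
\]
These hyperplanes are distinct. Each contains every $a_j$, since the ears are
not on the cycle. By Proposition~\ref{prop:arr}, the group $N$ is not an
arrangement group. The $r$ displayed linear forms add up to zero, so by
Proposition~\ref{prop:artin} it is not an Artin group.

Finally, for each $r\ge3$ choose a special triangulation with $r$ vertices,
and add an ear on each of its $r$ boundary edges. The resulting graph
satisfies the hypothesis of the theorem. Its Bestvina--Brady group is
finitely presented by Lemma~\ref{lem:fp}, and has first Betti number $2r-1$
by \eqref{eq:h1}. These groups are therefore pairwise non-isomorphic. \qed

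\end{document}
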